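# Positivity of the spin susceptibility in T-matrix theories of the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniform spin susceptibility χ of a three-dimensional Fermi gas with zero-range attraction. Kashimura, Watanabe, and Ohashi found numerically that their extended T-matrix approximation (ETMA) gives a positive χ in the crossover region, where simpler pairing-fluctuation theories give a negative one. We prove that the ETMA has a physical solution at every scattering length and every nonzero temperature, and that every such solution has χ > 0. The positivity proof also applies to the fully self-consistent (Luttinger-Ward) T-matrix approximation, and it covers both the normal and the superfluid phase. In all these cases the spin vertex equation has a unique solution, χ is the minimum of a positive quadratic functional, and χ lies below the dressed bubble and the Curie value. The minimum principle turns the Maki-Thompson series into a sequence of positive upper bounds converging to χ.

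## I. Introduction

The spin susceptibility χ shows how strongly singlet pairing freezes the spins of a Fermi system. It has been measured in ultracold gases [1] and is a standard probe of preformed pairs in the BCS-BEC crossover. In equilibrium χ is proportional to the variance of the magnetization and cannot be negative.

A diagrammatic approximation need not have this property. The Nozières-Schmitt-Rink theory [2] gives χ < 0 at strong coupling [3]. Kashimura, Watanabe, and Ohashi [4] found the same defect in the non-self-consistent T-matrix approximation (TMA), and introduced the ETMA to remove it. Their evidence was a numerical calculation, supported by an argument in which the T-matrix is replaced by a constant. Later numerical work extended the ETMA over the normal phase [5] and to the superfluid phase [6]. Enss and Haussmann [7] computed χ in the self-consistent T-matrix approximation (SCTMA) [8]. To our knowledge, positivity has not been proved for either theory.

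Several general results bear on this question. Kraichnan [9] realized self-consistent ladder sums through random model Hamiltonians, but this does not show that a given solution of the equations is stable. The half-diagram method [10] produces nonnegative real-frequency spectra. It does not by itself exclude instabilities, as Ref. [10] notes for attractive interactions. Reference [11] relates thermodynamic stability to eigenvalues of the Bethe-Salpeter equation, which then have to be computed. Spin-reflection positivity bounds χ in the exact attractive Hubbard model [12], but it does not apply directly to an approximation.

In this paper we prove positivity for both theories, directly in the zero-range limit. We adapt the reflection method of Refs. [13] to imaginary time. Reversing the Zeeman field on half of the imaginary-time circle can only lower the response functional, and the reversed field is a pure gauge. The argument needs no small parameter, and the solution need not minimize the free energy.

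Section II defines the theories. Section III states and proves the main result, and Sec. IV applies it to the Maki-Thompson series. The supporting derivations and the existence proof are in the Appendices. We set ħ = k_B = 1 and β = 1/T.

## II. Model Fermi gas and T-matrix theories

We consider a uniform two-component gas with dispersion $\xi_p=\varepsilon_p-\mu$, $\varepsilon_p=p^2/2m$, scattering length $a_s$, and chemical potentials $\mu\pm h$. We write $x=(\mathbf r,\tau)$, $k=(\mathbf p,i\omega_n)$, $Q=(\mathbf q,i\nu_n)$, $Qx=\nu_n\tau-\mathbf q\cdot\mathbf r$, and $\int_p=\int d^3p/(2\pi)^3$.

Let $g=-G$ be the $2\times2$ Nambu Green's function and let $J=i\sigma_y$. Both theories read

$$g^{-1}(k)=-i\omega_n-h+\xi_p\sigma_z-\Delta\sigma_x-s(k),\qquad s_{ab}(x)=D_{ab}(x)\,[Jg(x)J^T]_{ab}. \tag{1}$$

Here Δ is real, and $D=(U^{-1}-\Pi)^{-1}$ is the ladder sum for the contact attraction $-U$. At $h=0$ the bubble is $\Pi_{ab}(x)=g^L_{ab}(x)^2$. The ETMA takes for $g^L$ the propagator (1) with $s=0$, and the SCTMA takes $g^L=g$. In the zero-range limit, $D^{-1}=\kappa+\psi$, where

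$$\psi_{aa}(Q)=\int dx\,\big[(1-e^{iQx})\Pi_{aa}+\Pi_{12}\big],\qquad \psi_{12}(Q)=\psi_{21}(Q)=-\int dx\,e^{iQx}\Pi_{12}, \tag{2}$$

$$\kappa=-\frac{m}{4\pi a_s}-\int_p\Big[T\sum_n\big(|g^L_{11}|^2+|g^L_{12}|^2\big)-\frac1{2\varepsilon_p}\Big].$$

Above $T_c$ one has Δ = 0 and κ > 0. Then $D_{11}=-\Gamma$ and $s_{11}=-\Sigma_\uparrow$, and the ETMA reduces to Eqs. (5)–(8) of Ref. [4]. At and below $T_c$ one has κ = 0. This is the gap equation of the ETMA [6], and Ref. [8] enforces it through a modified coupling. We allow any real Δ and any κ ≥ 0.

A solution at $h=0$ is called *physical* if it has the following properties.

**(P1)** For $0<\tau<\beta$,

$$g(\mathbf p,\tau)=\int\mathcal A_p(d\omega)\frac{e^{-\omega\tau}}{1+e^{-\beta\omega}},\qquad g(\mathbf p,\beta-\tau)=Jg(\mathbf p,\tau)J^T .$$

Here $\mathcal A_p$ is a real, positive semidefinite matrix measure of total weight one, even in **p**.

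**(P2)** The density $n=2\int_pn_p$, with $n_p=g_{11}(\mathbf p,\beta^-)$, is finite, and $\sup_p\int_0^\beta|s(\mathbf p,\tau)|\,d\tau<\infty$.

**(P3)** (Required for the SCTMA only.) The spectrum contains a continuum. Precisely, for a set of **p** of positive measure, $\mathcal A_p\ge\mathrm{diag}(c_1,c_2)\,d\omega$ with nonzero functions $c_a(\omega)\ge0$.

To define χ, let $X^T$ denote transposition in the Nambu index and in space-time, and put $X^c=JX^TJ^T$. Spin reversal reads $g_{-h}=-g_h^c$. The quantities μ, Δ, and $\Pi_{ab}=g^L_{h,ab}\,g^L_{-h,ab}$ are even in $h$, so they do not contribute to the linear response. Differentiating Eq. (1) gives the vertex equation for $\lambda=\partial_hs=\lambda^c$:

$$\lambda_{ab}(x)=D_{ab}(x)\,\gamma_{ba}(-x),\qquad \gamma=g(1+\lambda)g,\qquad \chi=-\int_pT\sum_n\mathrm{tr}\,\gamma(k). \tag{3}$$

This is the full Maki-Thompson ladder used in Refs. [4,7], with $\chi=\partial(n_\uparrow-n_\downarrow)/\partial h$.

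The pair propagator has two separate positivity properties. Let $\mathfrak h=L^2(0,\beta/2)\otimes\mathbb R^2$, and write $y=(\tau,a)$, $y'=(\tau',b)$.

**Lemma 1** (Appendix A). *(a) $D_{ab}(x)\ge0$, and $D_{aa}(x)>0$ almost everywhere. (b) For almost every **q**, the kernel $\mathsf D_q(y,y')=D_{ab}(\mathbf q,\tau+\tau')$ is a positive, injective, trace-class operator on $\mathfrak h$.*

## III. Spin susceptibility across the crossover

We consider kernels $\lambda_{ab}(\mathbf r;\tau,\tau')$ that are real, even in **r**, antiperiodic in both times, and satisfy $\lambda^c=\lambda$. Lemma 1(a) allows us to define the Hilbert space $\mathcal H$ of such kernels with norm

$$\|\lambda\|^2=\sum_{ab}\int d^3r\int_0^\beta\! d\tau\!\int_0^\beta\! d\tau'\,\frac{\lambda_{ab}(\mathbf r;\tau,\tau')^2}{D_{ab}(\mathbf r,\tau-\tau')} .$$

A kernel must vanish wherever $D_{ab}$ does. We call it *static* if it depends on the times only through $\tau-\tau'$. At fixed **p** a kernel is an operator in time and Nambu space, and Tr denotes the trace there. Define

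$$F_p[X]=-\mathrm{Tr}(g_pX_pg_pX_p),\qquad I[h,\lambda]=\|\lambda\|^2+\int_pF_p[h+\lambda]. \tag{4}$$

**Theorem 1.** *For every physical solution of the ETMA or the SCTMA, Eq. (3) has exactly one solution of finite norm. The resulting susceptibility is*

$$\chi=T\min_{\lambda\ \mathrm{static}}I[1,\lambda], \tag{5}$$

*and it satisfies*

$$0<\chi<\chi_b\le\frac2T\int_p\big[n_p(1-n_p)-f_p^2\big]<\frac nT. \tag{6}$$

*Here $\chi_b=TI[1,0]$ is the dressed bubble and $f_p=g_{12}(\mathbf p,\beta^-)$.*

**Theorem 2** (Appendix D). *The ETMA has a physical solution for every $T>0$, μ, Δ, and κ ≥ 0.*

For the ETMA, positivity therefore holds with no unproved assumption about the solution. The finite-norm condition is mild. It holds whenever $\partial_hs(k)$ is bounded and $\gamma_{11}(x)$ is bounded for τ near β (Appendix B).

The proof of Theorem 1 uses two further lemmas. The first deals with convergence.

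**Lemma 2** (Appendix B). *There are a compact self-adjoint operator $K$ on $\mathcal H$ and a static $v\in\mathcal H$ such that*

$$I[h,\lambda]=\beta\chi_bh^2+2h\langle v,\lambda\rangle+\langle\lambda,(1+K)\lambda\rangle. \tag{7}$$

*If $\varphi(\tau)$ is periodic and Lipschitz, then $\eta_0=[s,\varphi]$ belongs to $\mathcal H$, and for all $\eta\in\mathcal H$*

$$\int_p\mathrm{Tr}([\varphi,g]\eta)=-\langle\eta_0,\eta\rangle. \tag{8}$$

For the second lemma we cut the time circle into the halves $(0,\beta/2)$ and $(-\beta/2,0)$, labeled + and −. We identify both with $\mathfrak h$ through $\tau\to-\tau$. Then

$$g=\begin{pmatrix}M&A\\-B&M^T\end{pmatrix},\qquad s_{+-}=S,\qquad s_{-+}=-S^c. \tag{9}$$

The blocks $M$, $A$, $B$, and $S$ have kernels $g(\tau-\tau')$, $g(\tau+\tau')$, $g(\beta-\tau-\tau')$, and $s(\tau+\tau')$. By (P1), $A=B^c\ge0$ and $M^c=-M$.

Time reflection acts as $(\Theta\lambda)_{ab}(\tau,\tau')=\lambda_{ba}(-\tau',-\tau)$. It leaves $g$, $D$, and $I$ invariant.

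**Lemma 3** (Appendix C). *Let $\lambda\in\mathcal H$ be Θ-even, let $X=\lambda_{+-}$, and let $h$ be real. There are a kernel $\lambda'\in\mathcal H$ and Hilbert-Schmidt operators $E_p$, with $\|E\|^2=\int_p\|E_p\|^2$, such that*

$$\|\lambda\|^2-\|\lambda'\|^2\ge8\|E\|^2, \tag{10}$$

$$F_p[h+\lambda]-F_p[h\,\mathrm{sgn}\,\tau+\lambda']\ge-8\|E_p\|^2. \tag{11}$$

*If $E=0$, then $X=0$. If Eq. (11) is an equality for almost all **p**, then*

$$X_p(y,y')=[\ell(y)+\ell(y')]\,S_p(y,y') \tag{12}$$

*for a bounded function ℓ independent of **p**.*

We now prove Theorem 1 in four steps.

*Step 1: $1+K\ge0$.* Suppose that the lowest eigenvalue of $K$ is $-t<-1$. Then $t+K\ge0$. For a Θ-even eigenvector λ, Lemma 3 with $h=0$ gives

$$0=\langle\lambda,(t+K)\lambda\rangle\ge\langle\lambda',(t+K)\lambda'\rangle+8(t-1)\|E\|^2 .$$

Hence $E=0$, and the $+-$ block of every Θ-even eigenvector vanishes.

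The operator $K$ commutes with time translations. It therefore has a complex eigenvector with eigenvalue $-t$ of the form $\lambda=e^{i\Omega(\tau+\tau')/2}\phi(\tau-\tau')$ for $0<\tau-\tau'<\beta$. The real and imaginary parts of $\lambda+\Theta\lambda$ are even eigenvectors or zero, so

$$e^{i\Omega(\tau-\tau')/2}\phi_{ab}(\tau+\tau')+e^{-i\Omega(\tau-\tau')/2}\phi_{ba}(\tau+\tau')=0,\qquad 0<\tau,\tau'<\beta/2 .$$

If Ω ≠ 0, varying $\tau-\tau'$ gives ϕ = 0.

If Ω = 0, we may take λ real, and $\lambda=\phi_{12}(\tau)J$. The condition $\lambda^c=\lambda$ makes $\phi_{12}$ odd in τ, so $\phi_{12}(k)$ is imaginary. By (P1), $g_{22}(k)=-g_{11}(k)^*$ and $g_{12}(k)$ is real. Using $\mathrm{tr}(gJgJ)=-2\det g$, we obtain

$$F_p[\lambda]=2\sum_n|\phi_{12}|^2\big(|g_{11}|^2+g_{12}^2\big)\ge0. \tag{13}$$

Both cases contradict the existence of an eigenvector with eigenvalue $-t$.

*Step 2: $I[h,\lambda]\ge0$ for Θ-even λ.* Adding Eq. (10) to the integral of Eq. (11) gives

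$$I[h,\lambda]\ge\|\lambda'\|^2+\int_pF_p[h\,\mathrm{sgn}\,\tau+\lambda']. \tag{14}$$

The field $h\,\mathrm{sgn}\,\tau$ is the derivative of the periodic function $\varphi=h|\tau|$. With $\eta_0=[s,\varphi]$ and $\eta=\lambda'+\eta_0$, we therefore have

$$h\,\mathrm{sgn}\,\tau+\lambda'=[g^{-1},\varphi]+\eta .$$

Now $g[g^{-1},\varphi]g=[\varphi,g]$. This operator is trace class, and its kernel is continuous and vanishes at equal times. Hence $\mathrm{Tr}([\varphi,g]\,\mathrm{sgn}\,\tau)=0$, and

$$F_p[h\,\mathrm{sgn}\,\tau+\lambda']=F_p[\eta]-\mathrm{Tr}\big([\varphi,g](2\eta-\eta_0)\big).$$

By Eq. (8), the right side of Eq. (14) equals

$$\|\eta-\eta_0\|^2+\langle\eta_0,2\eta-\eta_0\rangle+\int_pF_p[\eta]=\langle\eta,(1+K)\eta\rangle .$$

This is nonnegative by Step 1.

*Step 3: strict positivity.* A static λ splits into a Θ-even part and a Θ-odd part, which decouple in $I$. The odd part is proportional to $J$, so by Eq. (13) it contributes at least its squared norm.

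Suppose then that λ is static and even, with $I[h,\lambda]=0$. Equation (11) must be an equality, so Eq. (12) holds. Since $s_{11}(\mathbf p,\tau)>0$, the sum $\ell(\tau,1)+\ell(\tau',1)$ depends only on $\tau+\tau'$. Thus $\ell(\cdot,1)$ is affine, and

$$\lambda_{11}(x)=(b_0+b_1\tau)\,s_{11}(x),\qquad 0<\tau<\beta,$$

with constants $b_0$ and $b_1$.

The kernel λ minimizes $I[h,\cdot\,]$ among static kernels. The stationarity condition is Eq. (3) with $\gamma=g(h+\lambda)g$. Comparing it with Eq. (1) and dividing by $D_{11}>0$ gives

$$\gamma_{11}(\mathbf p,\beta-\tau)=-(b_0+b_1\tau)\,g_{11}(\mathbf p,\beta-\tau).$$

At fixed **p** we have $\gamma(k)=O(\omega_n^{-2})$, so γ is continuous and antiperiodic in τ. Therefore

$$b_0n_p+(b_0+b_1\beta)(1-n_p)=0$$

for almost all **p**. The function $n_p$ is positive and integrable, so it is not constant, and $b_0=b_1=0$.

It follows that $\lambda_{11}=0$, and $\lambda^c=\lambda$ gives $\lambda_{22}=0$. Equation (12) then gives ℓ = 0 and λ = 0. Finally,

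$$\chi_b=\int_p\int_0^\beta d\tau\,\mathrm{tr}\big[g(\mathbf p,\tau)g(\mathbf p,\beta-\tau)\big]>0, \tag{15}$$

so $h=0$ as well. Thus $I[h,\lambda]>0$ for every nonzero pair $(h,\lambda)$ with λ static.

*Step 4: conclusion.* On static kernels $1+K$ is positive and injective. Since $K$ is compact, $1+K$ has a bounded inverse there. So $I[1,\cdot\,]$ has exactly one stationary point, which is its minimum and solves Eq. (3).

At this point $\|\lambda\|^2=\int_p\mathrm{Tr}(\gamma\lambda)$, whence $I[1,\lambda]=-\int_p\mathrm{Tr}\,\gamma=\beta\chi$. This proves Eq. (5), and Step 3 gives χ > 0.

The minimizer is not zero, since otherwise Eq. (3) would give $\gamma_{11}=\gamma_{22}=0$ and χ = 0. Hence $\chi<\chi_b$.

By (P1), the integrand in Eq. (15) is a positive mixture of exponentials in τ, and so is convex. It is therefore bounded by its value at the two endpoints, $2[n_p(1-n_p)-f_p^2]$. This completes Eq. (6). ∎

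## IV. Convergent resummation of the Maki-Thompson series

Let $\chi_j=T\langle v,K^{j-1}v\rangle$, which is $(-1)^j$ times the diagram with $j$ rungs. Theorem 1 gives

$$\chi=\chi_b-T\langle v,(1+K)^{-1}v\rangle,$$

whose formal expansion is $\chi_b-\chi_1+\chi_2-\cdots$. A truncation of this series need not be positive, and the series need not converge.

We can instead minimize $I$ over the span of $v,Kv,\dots,K^{N-1}v$. The result is

$$\chi^{(N)}=\chi_b-\sum_{i,j=1}^N\chi_i(\mathsf M^{-1})_{ij}\chi_j,\qquad \mathsf M_{ij}=\chi_{i+j-1}+\chi_{i+j}. \tag{16}$$

By Eq. (5), $\chi^{(1)}\ge\chi^{(2)}\ge\cdots\ge\chi>0$. The spectrum of $1+K$ on static kernels lies in a compact subset of $(0,\infty)$, so $(1+K)^{-1}$ is a norm limit of polynomials in $K$. Hence $\chi^{(N)}\to\chi$. If the spanning vectors become linearly dependent, the sequence has already reached χ.

The first member of the sequence gives

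$$0<\chi\le\chi_b-\frac{\chi_1^2}{\chi_1+\chi_2}. \tag{17}$$

If $\chi_2=\chi_1^2/\chi_b$, as happens for a constant T-matrix, the right side becomes the random-phase form used in Ref. [4]. Equation (17) needs no such simplification.

The proof also shows what the TMA lacks. Both Eq. (8) and Lemma 3 use the fact that the $g$ closing the loop in Eq. (1) is the dressed one. The propagator inside the ladder enters only through Lemma 1 and the convergence estimates, which is why it may be either bare or dressed.

## V. Summary

We have proved that the ETMA has a physical solution at every coupling and nonzero temperature. Every physical solution of the ETMA or the SCTMA has a finite, strictly positive spin susceptibility, in both the normal and the superfluid phase. We have also obtained the minimum principle (5), the bounds (6), and the convergent approximants (16).

These results concern the uniform linear response at zero polarization. They do not cover finite polarization, where the derivative of $D$ contributes, or nonzero wave vector. We have not proved that Eq. (1) has only one physical solution, or that the SCTMA has one. Theorem 1 applies to every physical solution that exists.

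## Appendix A: Derivation of Lemma 1

In estimates we use units with $m=T=1$, and $C$ denotes constants that may depend on the parameters and the solution. Put $|k|^2=|\omega_n|+p^2$, define $|Q|$ likewise, and let $w=|k|^{-2}$. The region $|k|\le\Lambda$ has measure $O(\Lambda^5)$, so power counting is five-dimensional.

*Large momenta.* Let $g^<$ be diagonal, with $g^<_{11}=e^{-\varepsilon_p\tau}$ for $0<\tau<\beta/4$ and zero elsewhere in $(0,\beta)$, and with $g^<_{22}(\tau)=g^<_{11}(\beta-\tau)$. Put $g'=g-g^<$. By (P1) and (P2),

$$|g|\le Cw,\qquad |g'|\le C\big(w^2+e^{-\beta\varepsilon_p/4}w\big). \tag{A1}$$

In particular $g'\in L^2$. For $\beta/4\le\tau\le3\beta/4$, (P1) gives $g_{11}(\mathbf p,\tau)\le C\,\mathrm{Im}\,g_{11}(\mathbf p,i\pi T)=O(p^{-4})$. The same bounds hold for $g^L$.

Let $z=T+q^2/4m-i\nu_n$ and $c=m^{3/2}/4\pi$. Let $\Pi^v(\mathbf q,\tau)$ be the periodization of $(m/4\pi\tau)^{3/2}e^{-(T+q^2/4m)\tau}$, τ > 0, and put $\Pi'=\Pi_{11}-\Pi^v$. Then

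$$\kappa+\psi_{11}=c\sqrt z+c_0-\Pi'(Q) \tag{A2}$$

with a constant $c_0$. We split $\Pi'$ into $(g^<_{11})^2-\Pi^v$ and $2g^<_{11}g'_{11}+g_{11}'^2$, where $g'$ now refers to $g^L$. The first part is explicit and has only a $\tau^{-1/2}$ singularity. The second is bounded by convolving the estimates (A1). This gives $\Pi'(Q)=O(|Q|^{-1})$, and likewise $\Pi_{12}(Q)=O(|Q|^{-3})$.

The $L^2(d\tau)$ norms of $g^<$ and $g'$ are $O((1+p)^{-1})$ and $O((1+p)^{-3})$. Hence also $\int_0^\beta|\Pi'(\mathbf q,\tau)|\,d\tau\le C$. Inverting $\kappa+\psi$ gives

$$D(Q)=\mathrm{diag}(d,d^*)+O(|Q|^{-3}),\qquad d=\frac1{c\sqrt z}-\frac{c_0}{c^2z}. \tag{A3}$$

*Small momenta.* For $\beta/4\le\tau\le3\beta/4$, the function $g^L_{aa}(x)$ is continuous, and it is positive at **r** = 0. So $\Pi_{aa}$ exceeds a positive constant on a set $\mathcal B=\{r<r_0,\ \beta/4<\tau<3\beta/4\}$. Keeping only this part of Eq. (2) gives $\mathrm{Re}\,\psi\ge\min(1,|Q|^2)/C$ as a matrix. Thus $D(Q)$ is locally integrable even for κ = 0.

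*Part (a).* Equation (2) is a Lévy-Khintchine formula. Consider the Markov process on $\mathbb R^3\times(\mathbb R/\beta\mathbb Z)\times\{1,2\}$ that jumps by $x$, and from $a$ to $b$, at rate $\Pi_{ab}(x)\,dx\ge0$. The Lévy integrability condition follows from the explicit form of $g^<$ and from $g'\in L^2$. The transition probabilities have Fourier transform $e^{-t\psi}$. Hence

$$D=\int_0^\infty dt\,e^{-t(\kappa+\psi)}$$

is nonnegative in real space.

With positive probability the index $a$ does not change. The displacement is then a sum of two independent parts, one of which is the compound Poisson process of jumps in $\mathcal B$. The law of that part has a component with everywhere positive density. Therefore $D_{aa}>0$ almost everywhere.

*Part (b).* Entrywise products of positive semidefinite matrices are positive semidefinite. So (P1) gives $\Pi(\mathbf q,\tau)=\int e^{-\omega\tau}\pi_q(d\omega)$ with $\pi_q\ge0$. Put $\varpi=(1-e^{-\beta\omega})\pi_q/\omega\ge0$. For $\mathbf q\ne0$, Eq. (2) continues to $\mathrm{Im}\,\zeta>0$ as

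$$\zeta D(\mathbf q,\zeta)=-H(\zeta)^{-1},\qquad H(\zeta)=-\frac{D^{-1}(\mathbf q,0)}{\zeta}+\int\frac{\varpi(d\omega)}{\omega-\zeta}.$$

Both $H$ and $-H^{-1}$ have positive imaginary part. On the imaginary axis $\mathrm{Re}\,D^{-1}\ge D^{-1}(\mathbf q,0)>0$, so $D$ is bounded there, and $D(\mathbf q,i\nu_n)\to0$ by Eq. (A3). The Nevanlinna representation [14] of $-H^{-1}$ therefore takes the form

$$D(\mathbf q,\zeta)=\int\frac{\mathsf m(d\omega)}{\omega(\omega-\zeta)},\qquad \mathsf m\ge0 .$$

At $\zeta\to i0$ this tends to $[D^{-1}(\mathbf q,0)+\varpi(\{0\})]^{-1}\le D(\mathbf q,0)$. The difference is a nonnegative term constant in τ. Consequently

$$D(\mathbf q,\tau)=\int e^{-\omega\tau}\,\mathsf b_q(d\omega),\qquad \mathsf b_q\ge\frac{\mathsf m}{\omega(1-e^{-\beta\omega})}\ge0. \tag{A4}$$

Thus $\mathsf D_q\ge0$, and its trace is $\tfrac12\mathrm{tr}\,D(\mathbf q,\nu_n=0)<\infty$.

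For injectivity, we first note that the density of ϖ dominates a matrix $\mathrm{diag}(c_1,c_2)$ with nonzero functions $c_a\ge0$. For the SCTMA this follows from (P3) by convolution. For the ETMA with Δ = 0 it is the free pair continuum.

For the ETMA with Δ ≠ 0, write $\xi_p=|\Delta|\sinh\theta$ and $\xi_{q-p}=|\Delta|\sinh\theta'$. Two quasiparticles of total energy $\omega=|\Delta|(\cosh\theta+\cosh\theta')$ contribute a projector on the vector $(1,e^{-\theta-\theta'})$. For **q** ≠ 0 the pair $(\theta,\theta')$ fills an open set, so this vector varies at fixed ω. The density is therefore positive definite on an interval.

Now let $\mathsf D_qf=0$, and define the entire function $\hat f(\zeta)=\int_0^{\beta/2}e^{-\zeta\tau}f(\tau)\,d\tau$. The density of $\mathsf m$ is $\pi^{-1}(H^{-1})^\dagger(\mathrm{Im}\,H)H^{-1}$. Hence $(H^{-1}\hat f)_a$ has zero nontangential boundary values wherever $c_a>0$, up to a null set. By the Luzin-Privalov theorem, an analytic function with zero nontangential limits on a set of positive measure vanishes identically. So $f=0$. ∎

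## Appendix B: Derivation of Lemma 2

*Decomposition.* Let $D^v$ be diagonal. Its 11 entry is the inverse Fourier transform of $z^{-1/2}$, restricted to $0<\tau<\beta/8$, and $D^v_{22}(x)=D^v_{11}(-x)$. It is nonnegative and integrable. Equation (A3) and local integrability give

$$D\le CD^v+D^r,\qquad 0\le D^r\in L^2+C_0,$$

where $C_0$ is the space of continuous functions vanishing at infinity. We split $\lambda=\lambda^v+\lambda^r$ pointwise in proportion to these two terms.

For a Fourier multiplier $\mathfrak m(k)$, Parseval's identity at fixed τ′ gives

$$\int_p\|\mathfrak m\lambda^{v}\|_{\rm HS}^2\le C\,\|\mathfrak m\sqrt{D^{v}}\|^2\,\|\lambda\|^2,$$

and likewise for $\lambda^r$. The first norm on the right is the operator norm on $L^2(dx)$. We use three facts.

1. The operator $w\sqrt{D^v}$ is bounded. It suffices to bound the kernel $|k|^{-2}(1+|k-k'|)^{-1}|k'|^{-2}$, which passes the Schur test with the function $|k|^{-5/2}$.
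2. The operator $\mathfrak m\sqrt{D^v}$ is Hilbert-Schmidt if $\mathfrak m\in L^2$, because $D^v\in L^1$.
3. The operator $w\sqrt{D^r}$ is compact. Indeed $w^2\in L^2$, so $wfw$ is Hilbert-Schmidt for $f\in L^2$, and functions in $C_0$ are uniform limits of such $f$.

*Compactness.* These facts show that $K$ is bounded. Write $g\lambda=g^<\lambda^v+(g'\lambda^v+g\lambda^r)$. We have $\mathrm{Tr}(g^<\lambda^vg^<\lambda^v)=0$, because the four time steps have the same sign and total length less than β, so they cannot close a loop.

Every other term contains the bracket. By facts 2 and 3, its multipliers can be cut off at $|k|\le\Lambda$ with an error that tends to zero in norm. This confines **p** to a ball, on which $w\in L^2$, so the other factor can be cut off too. What remains involves finitely many Matsubara components of λ at bounded **p**. Each depends compactly on λ, again by facts 2 and 3. Hence $K$ is compact.

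*The linear term.* Write $g^2=(g^<)^2+g^<g'+g'g$. The first term has zero trace against $\lambda^v$, for the same support reason. The other two are bounded against $\lambda^v$ by the Cauchy-Schwarz inequality, since $g'\in L^2$.

Next, $w^2\in L^{4/3}\cap L^2$. By the Hausdorff-Young inequality, any function with Fourier transform $O(w^2)$ lies in $L^2\cap L^4$, and is thus square integrable against $D^r$. Applied to $g^2$, this bounds the $\lambda^r$ term. So the linear term is a bounded functional, which defines $v$ and proves Eq. (7). Applied to γ, the same observation gives the finite-norm criterion stated after Theorem 2.

*The gauge term.* The kernel of $[\varphi,g]$ is bounded by $C|(1-e^{2\pi i\tau/\beta})g(x)|$. The function inside the modulus has Fourier transform $O(w^2)$, so it is square integrable against $D^r$. On the support of $D^v$, convexity in τ gives

$$|g_{aa}(-x)|\le\int_p\big[n_p+g_{11}(\mathbf p,\beta/2)\big]<\infty .$$

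Equation (1) reads $s_{ab}(x,x')=-D_{ab}(x-x')\,g_{ba}(x',x)$. It now gives $\|\eta_0\|<\infty$ and Eq. (8). The momentum integrals in Eqs. (8) and (14) may be taken with a factor $e^{-\epsilon p^2}$, which is removed using these bounds.

*Operators at fixed **p**.* The function $d_\Lambda(\tau)=\int_{q\le2\Lambda}|D(\mathbf q,\tau)|$ is integrable, by Eq. (A4) and local integrability of $D(\mathbf q,0)$. Moreover,

$$\int_{p\le\Lambda}|\lambda_p(\tau,\tau')|^2\le C\,d_\Lambda(\tau-\tau')\sum_{ab}\int d^3r\,\frac{\lambda_{ab}^2}{D_{ab}}.$$

So for almost every **p**, the integral of $|\lambda_p|$ over either time is square integrable in the other. The operators $g$, $A$, and $B$ have bounded kernels, and $A^{1/2}$ and $B^{1/2}$ map $L^2\to L^\infty$ and $L^1\to L^2$. This makes the products and traces in Appendix C well defined. ∎

## Appendix C: Derivation of Lemma 3

*Factorization.* By Lemma 1(b),

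$$\mathsf D_q(y,y')=\sum_je_{qj}(y)\,e_{qj}(y'),$$

where the $e_{qj}$ are the images of a fixed orthonormal basis under $\mathsf D_q^{1/2}$. They are even in **q**, and their span is dense in $\mathfrak h$. Regarding them as multiplication operators, we can write Eq. (1) as

$$S_p=\int_{p'}\sum_je_{p-p',j}\,B_{p'}\,e_{p-p',j}=R_pR_p^T. \tag{C1}$$

Here $R_p$ is the row operator with entries $e_{p-p',j}B_{p'}^{1/2}$.

If $S_pf=0$, density of the $e_{qj}$ gives $B_{p'}(y,y')f(y')=0$ almost everywhere. The diagonal Nambu entries of $B$ are positive, so $f=0$. Thus $S_p$ is injective.

*A Ward inequality.* Insert Eq. (9) into the identity $[\mathrm{sgn}\,\tau,g]=-g[\mathrm{sgn}\,\tau,g^{-1}]g$, and reflect the second time. This gives

$$\begin{pmatrix}A&0\\0&B\end{pmatrix}=g\begin{pmatrix}S&0\\0&S^c\end{pmatrix}g^T+\mathcal P .$$

The term $\mathcal P$ comes from $\partial_\tau$ in $g^{-1}$. It has the positive semidefinite kernel $g(\tau)g(\tau')+g(\tau-\beta/2)g(\tau'-\beta/2)$. Since $S$ and $g^T$ are injective, so are $A$ and $B$.

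Douglas's lemma [15] states that $VV^T\le O$ implies $V=O^{1/2}V_0$ with $\|V_0\|\le1$. We apply it to the column $(MR,-BR)$ and obtain

$$MR=A^{1/2}C_1,\qquad C_2=B^{1/2}R,\qquad \mathsf C\equiv C_1^TC_1+C_2^TC_2\le1. \tag{C2}$$

*Construction of λ′.* Let $Z_p$ be bounded kernels on $\mathfrak h$, even in **p** and vanishing at large $p$. Put $u=BZ$ and $V=B^{1/2}ZR$. The entries of $V$ are

$$V_{pp'j}=B_p^{1/2}Z_p\,e_{p-p',j}B_{p'}^{1/2}.$$

Define the isometric involution $V^\sharp_{pp'j}=V_{p'pj}^T$, and let $(u,u')_D=\int d^3r\,dy\,dy'\,\mathsf D\,u\,u'$. Cyclicity of the trace gives $\langle V,V^\sharp\rangle=(u,u^T)_D$.

With $u_\pm=(u\pm u^T)/2$ and $V_\pm=(V\pm V^\sharp)/2$, it follows that

$$(u_+,u_+)_D=(u_-,u_-)_D+\|V_+\|^2-\|V_-\|^2\le(u_-,u_-)_D+\|V_+\|^2 .$$

Because λ is Θ-even, $X=X^T$. Writing $\|X\|^2=\int X^2/\mathsf D$ and $\langle X,u\rangle=\int_p\mathrm{Tr}(X^Tu)$, we get

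$$|\langle X,u\rangle|^2=|\langle X,u_+\rangle|^2\le\|X\|^2\big[\|V_+\|^2+(u_-,u_-)_D\big].$$

So $\langle X,u\rangle$ is a bounded linear functional of the pair $(V_+,u_-)$. The Riesz theorem provides $E=E^\sharp$ and $X'=-X'^T$, both even under momentum inversion, such that

$$\langle X,u\rangle=2\langle E,V\rangle-\langle X',u\rangle,\qquad 4\|E\|^2+\|X'\|^2\le\|X\|^2. \tag{C3}$$

Put $W=(X+X')/2$. Since $Z$ is arbitrary and $B$ is injective,

$$B^{1/2}W=ER^T. \tag{C4}$$

In particular, $E=0$ implies $W=0$ and $X=W+W^T=0$.

Let $L=h+\lambda_{++}$ and

$$\lambda_1=\begin{pmatrix}L&W\\W^c&0\end{pmatrix}.$$

Then $h+\lambda=\lambda_1+\Theta\lambda_1$. We define λ′ by $h\,\mathrm{sgn}\,\tau+\lambda'=\lambda_1-\Theta\lambda_1$. The diagonal blocks of λ and λ′ have equal norms, and the off-diagonal blocks contribute $2\|X\|^2$ and $2\|X'\|^2$. So Eq. (C3) gives Eq. (10).

*The inequality at fixed **p**.* The operator $\tilde\gamma=g\lambda_1g$ has blocks

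$$\tilde\gamma_{--}=(M^TW^c-BL)A-BWM^T,\qquad \tilde\gamma_{-+}=(M^TW^c-BL)M+BWB,$$

and $\tilde\gamma_{+-}=\tilde\gamma_{-+}^c$. Define

$$Y_0=B^{1/2}LA^{1/2},\qquad P=EC_1^T,\qquad Y=Y_0+P+P^c=Y^c .$$

Equations (C2) and (C4) give $B^{1/2}WM^T=PA^{1/2}$. Applying $c$ gives $M^TW^cA^{1/2}=-B^{1/2}P^c$. Hence

$$\tilde\gamma_{--}=-B^{1/2}YA^{1/2},\qquad \tilde\gamma_{-+}R=B^{1/2}(E\mathsf C-YC_1). \tag{C5}$$

The first relation gives $\mathrm{Tr}(\tilde\gamma_{--}L^T)=-\langle Y,Y_0\rangle$. Evaluating the trace in an eigenbasis of $B$, the second relation and Eq. (C4) give

$$\mathrm{Tr}(\tilde\gamma_{-+}W^T)=\langle E\mathsf C,E\rangle-\langle Y,P\rangle .$$

Since $\langle Y,P\rangle=\langle Y,P^c\rangle$, we conclude that

$$F_p[\lambda_1+\Theta\lambda_1]-F_p[\lambda_1-\Theta\lambda_1]=-4\,\mathrm{Tr}(\tilde\gamma_{--}L^T)-8\,\mathrm{Tr}(\tilde\gamma_{-+}W^T)=4\|Y\|^2-8\langle E_p\mathsf C,E_p\rangle .$$

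Together with $\mathsf C\le1$, this is Eq. (11).

*The case of equality.* Equality requires $Y=0$ and $E\mathsf C=E$. The bounded kernel $\tilde u=\tilde\gamma_{-+}$ then satisfies $\tilde uR=B^{1/2}E$. Using $E=E^\sharp$, we find

$$\tilde u_p\,e_{p-p',j}\,B_{p'}=B_p^{1/2}E_{pp'j}B_{p'}^{1/2}=B_p\,e_{p-p',j}\,\tilde u_{p'}^T .$$

Density of the $e_{qj}$ gives, almost everywhere,

$$\tilde u_p(y,y')\,B_{p'}(y',y'')=B_p(y,y')\,\tilde u_{p'}(y'',y').$$

Fix a generic **p**′, and take $y''$ with a fixed generic time and the same Nambu index as $y'$. Then $B_{p'}(y',y'')$ is bounded below by a positive constant. So $\tilde u_p(y,y')=B_p(y,y')\ell(y')$ with a bounded ℓ independent of **p**.

Injectivity of $B$ now gives $E=B^{1/2}\ell R$, and Eq. (C4) gives $W=\ell S$. This is Eq. (12). ∎

## Appendix D: Existence of an ETMA solution

For a function on $(0,\beta)$, let $\|f\|_1=\int|f|\,d\tau$ and $[f]=\sup\tau^3|f(\tau)|$. A delta function at τ = 0 has $[f]=0$. If $j$ times in $[0,\beta)$ add up to τ modulo β, one of them is at least $\tau/j$. Periodic and antiperiodic convolutions therefore obey

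$$[f_1*\cdots*f_j]\le j^3\sum_i[f_i]\prod_{l\ne i}\|f_l\|_1. \tag{D1}$$

*Bounds on the bare ladder.* We need

$$D_{11}(\mathbf q,\nu_n=0)\le\frac{8\pi}{mq}+\frac C{q^2},\qquad \int_qD_{11}(\mathbf q,\tau)\le\frac C{\tau^3}. \tag{D2}$$

The first bound, and the contribution of bounded **q** to the second, follow from Eq. (A3) and the small-momentum estimate of Appendix A.

For large $q$, write $D_{11}=\tilde D+\tilde D^2\Pi_{12}^2D_{22}$ with $\tilde D=(\kappa+\psi_{11})^{-1}$. The last term is $O(|Q|^{-9})$ and hence integrable. By Eq. (A2),

$$\tilde D=\sum_{j\ge0}d_0\big[(\Pi'-c_0)d_0\big]^j,\qquad d_0=\frac1{c\sqrt z}.$$

Here $\|d_0\|_1\le C/q$, $[d_0]\le Cq^{-5}$, and $\|\Pi'-c_0\|_1\le C$. The mean-field propagator satisfies $g^L_{11}\le C[e^{-\varepsilon_p\tau}+(1+p)^{-4}]$, which gives $[\Pi']\le Cq^{-3}$. Equation (D1) then yields $[\tilde D]\le Cq^{-5}$, and Eq. (D2) follows.

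*An invariant set.* For large $p_0$, let $N_p=1$ for $p\le p_0$ and $N_p=p_0^3/p^4$ for $p>p_0$. Let $\mathcal C$ be the set of $g$ that satisfy (P1), with total weight at most one, and

$$g_{11}(\mathbf p,\tau)\le N_p\qquad\text{for }\beta/2\le\tau<\beta .$$

Given $g\in\mathcal C$, compute $s$ from Eq. (1), and let $\tilde g$ be the resulting Dyson propagator. Constants below do not depend on $p_0$ or $g$.

By Eq. (D2), $[s_{11}]\le C$ and $\|s_{11}\|_1\le\int_{p'}D_{11}(\mathbf p-\mathbf p',0)N_{p'}+C$. This is $O(p_0^2)$ for all **p**. For $p\ge p_0$, the leading term is the Coulomb potential outside a uniformly charged ball:

$$\|s_{11}\|_1\le\frac{8\pi}{m}\,\frac{p_0^3}{6\pi^2p}+Cp_0\le\frac8{3\pi}\,\varepsilon_{p_0}+Cp_0. \tag{D3}$$

The argument closes because $8/3\pi<0.85$.

By Eq. (A4), $s$ has a positive semidefinite spectral measure and the symmetry in (P1). So $\tilde g$ satisfies (P1) with total weight one. In particular $\tilde g_{11}\le1$, which is the required bound for $p\le p_0$.

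Positivity also gives $s_{12}(\tau)^2\le s_{11}(\tau)s_{11}(\beta-\tau)$. One of the two factors is bounded by $C$, so $\|s_{12}\|_1\le Cp_0$.

For $p>p_0$, eliminate the second Nambu component:

$$\tilde g_{11}^{-1}=-i\omega_n+\xi_p-s_{\rm eff},\qquad s_{\rm eff}=s_{11}+(\Delta+s_{12})^2g_2,\qquad g_2=(-i\omega_n-\xi_p-s_{22})^{-1}.$$

The spectral representation gives $|g_2(\tau)|\le1$. The Neumann series and Eq. (D3) give $\|g_2\|_1\le C/\xi_p$. For large $p_0$ we therefore have $\|s_{\rm eff}\|_1\le0.9\,\xi_p$ and $[s_{\rm eff}]\le Cp_0^2$.

The free propagator $g_0=(-i\omega_n+\xi_p)^{-1}$ has $\|g_0\|_1\le1/\xi_p$ and $[g_0]\le C/\xi_p^3$. Applying Eq. (D1) to $\tilde g_{11}=\sum_jg_0(s_{\rm eff}g_0)^j$ gives

$$[\tilde g_{11}]\le Cp_0^2/p^4 .$$

For large enough $p_0$ this implies $\tilde g_{11}\le N_p$ on $[\beta/2,\beta)$. Thus $\tilde g\in\mathcal C$.

*The fixed point.* The set $\mathcal C$ is convex and bounded in $L^2(e^{-p^2}d^3p\,d\tau)$. It is closed by Helly's selection theorem, so it is weakly compact and metrizable.

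Under weak convergence in $\mathcal C$, each $s(k)$ converges, because Eq. (D2) and the bound $N_p$ supply an integrable majorant. The off-diagonal integrand is bounded by the geometric mean of the diagonal ones. Then $\tilde g(k)$ converges pointwise, and in norm because $|\tilde g(k)|\le1/|\omega_n|$.

By the Schauder-Tychonoff theorem, a continuous map of a compact convex subset of a locally convex space into itself has a fixed point. Our fixed point satisfies (P1). It also satisfies (P2), since $n\le2\int_pN_p<\infty$ and $\|s\|_1=O(p_0^2)$. This proves Theorem 2. ∎
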